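\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cG{\mathcal{G}}
\def\rA{\mathrm{A}}
\def\rD{\mathrm{D}}
\def\rE{\mathrm{E}}
\def\Fix{\operatorname{Fix}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SU{\operatorname{SU}}
\def\Pic{\operatorname{Pic}}
\def\Tr{\operatorname{Tr}}
\def\Ker{\operatorname{Ker}}
\def\qed{\hfill$\Box$\par\medskip}
\title{\bf Exterior Squares and a Short Proof of \\
Iwasaki's Theorem on Rotation Domains}
\author{Claude}
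\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Iwasaki's theorem on the dynamics of K3 surface
automorphisms near invariant configurations of $(-2)$-curves.
The local half is reduced to a remark on commuting $2\times2$ matrices.
For the existence half, two quartic polynomials and a symplectic involution
replace a computer search through lattices of rank $22$.
Every calculation is done by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f$ be an automorphism of infinite order of a compact complex surface $X$.
The points near which the forward iterates of $f$ are equicontinuous form the
{\sl Fatou set}. For an invariant component $U$ of this set, write $\cG(U)$ for
the set of locally uniform limits of sequences $f^{n_j}|_U$ with $n_j\to\infty$.
If $f$ preserves a smooth volume form, then $\cG(U)$ is a compact abelian Lie
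group of automorphisms of $U$, by Bedford and Kim \cite[\S1]{BK}.
One calls $U$ a {\sl rotation domain} and $\dim\cG(U)$ its {\sl rank}.

The first rotation domains for K3 surface automorphisms of positive entropy were
the Siegel disks of McMullen \cite{McM1}. Oguiso \cite{Oguiso} and Iwasaki and
Takada \cite{IT1,IT2} found others, on surfaces that carry curves.
All of these surfaces are non-projective; a projective example was recently given
by Cao \cite{Cao}. Our subject is a theorem of Iwasaki \cite{Iw} on rotation
domains that contain curves.

Let $X$ be a K3 surface with holomorphic $2$-form $\eta_X\ne0$.
The {\sl twist number} $\delta$ of $f$ is defined by $f^*\eta_X=\delta\,\eta_X$.
It has modulus $1$, so the volume form $\eta_X\wedge\overline{\eta}_X$ is invariant.
A {\sl Salem number} is an algebraic integer $\lambda>1$ of degree at least $4$
whose conjugates consist of $\lambda^{\pm1}$ and points of the unit circle.
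Its positive powers are again Salem numbers \cite{Smyth}.
The standing assumptions of \cite{Iw} are
\begin{itemize}
\setlength{\itemsep}{-1pt}
\item[(A1)] $\delta$ is a Galois conjugate of a Salem number,
\item[(A2)] the intersection form on $\Pic(X)$ is non-degenerate.
\end{itemize}
Then $\delta$ is not a root of unity and $\Pic(X)$ is negative definite.
(In fact (A1) implies (A2); see Lemma \ref{lem:neg}.)
Thus $X$ has finitely many irreducible curves, all of them $(-2)$-curves.
Their union is the {\sl exceptional set}, and its connected components, the
{\sl exceptional components}, are configurations of Dynkin type $\rA$, $\rD$ or $\rE$.
An $f$-invariant component has {\sl trivial} or {\sl reflectional symmetry} if
$f$ acts on its Dynkin diagram with order $1$ or $2$, respectively.

\begin{problem}[{\cite[Problem 1.1]{Iw}}]
Which of the following holds for an $f$-invariant exceptional component $E$?
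\begin{itemize}
\setlength{\itemsep}{-1pt}
\item[(R1)] Some rotation domain of rank $1$ contains $E$.
\item[(R2)] Some rotation domain of rank $2$ contains $E$.
\item[(Hy)] $E$ is hyperbolic: there are a stable curve running into $E$ and an
unstable curve running out of it.
\end{itemize}
\end{problem}

We prove Iwasaki's answer in full.

\begin{theorem}[{\cite[Theorem 1.2]{Iw}}]\label{thm:main}
Consider automorphisms $f$ satisfying {\rm (A1)} and {\rm (A2)}, and
$f$-invariant exceptional components $E$.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[$(1)$] Case {\rm (R1)} holds whenever $E$ has type $\rD$, type $\rE$, or
type $\rA$ with reflectional symmetry.
\item[$(2)$] Each of {\rm (R1)}, {\rm (R2)}, {\rm (Hy)} is realized by a pair
$(f,E)$ of type $\rA$ with trivial symmetry.
\end{enumerate}
\end{theorem}

\begin{remark}
A pair as in (2) in case (R1) can be had by squaring a map with reflectional
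symmetry. Iwasaki calls it {\sl genuinely} of case (R1) if it is not such a
square, and exhibits one \cite[Remark 1.3 and Result 1.4]{Iw}.
We recover this refinement too.
\end{remark}

Assertion (2) follows from the examples below.

\begin{result}\label{res:ex}
There are K3 surface automorphisms, satisfying {\rm (A1)} and {\rm (A2)}, of the
following kinds.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[{\rm (i)}] One with exceptional set of type $\rA_2\oplus\rE_8^{\oplus2}$,
whose $\rA_2$-component has trivial symmetry and is genuinely of case {\rm (R1)}.
\item[{\rm (ii)}] Two with exceptional set of type $\rA_1^{\oplus8}\oplus\rE_8$,
having an invariant $\rA_1$-component in case {\rm (R2)} and in case {\rm (Hy)},
respectively.
\end{enumerate}
\end{result}

The proof in \cite{Iw} is the only earlier one that we know. For (1) it determines
the normalizer of each finite subgroup of $\SU(2)$ and follows its action, case by
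case, through charts on the resolution of the quotient singularity. For (2) it
takes lattice isometries from a computer-generated database and applies the fixed
point formulas of Saito and of Toledo and Tong, which require a study of local
indices along exceptional components.

For (1) we keep Iwasaki's plan: lift $f$ to a germ on $\bC^2$, linearize it, and
make the linearization equivariant by averaging (\S\S\ref{sec:lin}--\ref{sec:model}).
All that must be known about the Jacobian matrix of the lift is that one of its
powers is scalar. This has one reason in all cases, a variant of the use of Schur's
lemma in \cite[Lemma 2.7]{Iw}. The rank is then the dimension of a compact matrix
group, and no charts are needed.

For (2) we use different examples (\S\ref{sec:ext}). We start from the exterior
square of a matrix in $\SL_4(\bZ)$, as in the study of complex tori by McMullen
\cite{McM1,McM2} and Reschke \cite{Reschke}, where our two Salem numbers already
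occur. We add $\rE_8$ summands, as Oguiso \cite{Oguiso} does, and correct by a Weyl
group element, as in \cite{IT1}. The resulting automorphism commutes with the
involution of Morrison \cite{Morrison} that exchanges two copies of $\rE_8$.
The main new step is to find a periodic point among the fixed points of this
involution, by a parity argument, and to compute its multipliers {\sl before}
passing to the quotient, where it becomes a curve of type $\rA_1$.
Only the classical formulas for isolated fixed points are then required
(\S\ref{sec:fpf}). Reading off multipliers from the Atiyah--Bott formula and proving
their independence by Galois conjugation is McMullen's method \cite{McM1}; it is
applied to periodic cycles in \cite[\S10]{Iw}.
The proofs are completed in \S\ref{sec:rd}. No result of \cite{Iw,IT1,IT2} is used,
and we do not revisit the many further examples tabulated there.

\section{Equivariant Linearization}\label{sec:lin}

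A pair $(\alpha_1,\alpha_2)\in(\bC^\times)^2$ is {\sl non-resonant} if the numbers
$$
|\alpha_1^{n_1}\alpha_2^{n_2}-\alpha_j|,\qquad
n_1,n_2\in\bZ_{\ge0},\quad n_1+n_2\ge2,\quad j=1,2,
$$
are all nonzero, and {\sl Diophantine} if they are bounded below by
$C(n_1+n_2)^{-c}$ for some $C,c>0$. It is {\sl multiplicatively independent} if
$\alpha_1^i\alpha_2^j\ne1$ for all $(i,j)\in\bZ^2\setminus\{0\}$; such a pair is
non-resonant. Let $F$ be a germ of biholomorphism of $(\bC^2,0)$ and put $J:=F'(0)$.
We quote the linearization theorem of Siegel and Sternberg (see \cite{Poschel}) and
the Baker--Fel'dman estimate (see \cite[Theorem 3.1]{Baker}).
Neither restricts the moduli of $\alpha_1,\alpha_2$.

\begin{theorem}\label{thm:siegel}
$(1)$ If $J$ is diagonalizable and its eigenvalues form a Diophantine pair, then
there is a unique germ $\Phi$ of biholomorphism of $(\bC^2,0)$ with
$\Phi'(0)=I$ and $\Phi F=J\Phi$.

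$(2)$ For nonzero algebraic numbers $\alpha_1,\alpha_2$ there is a $c>0$ such that,
for all $i,j\in\bZ$, the number $|\alpha_1^i\alpha_2^j-1|$ is either $0$ or at least
$(2+|i|+|j|)^{-c}$. In particular, a non-resonant pair of algebraic numbers is
Diophantine.
\end{theorem}

Let $G\subset\SU(2)$ be a finite group. Call $F$ {\sl $G$-equivariant} if
$\chi(g):=FgF^{-1}$ belongs to $G$ for every $g\in G$.
(It is equivalent to ask that $FgF^{-1}(z)\in Gz$ for all $z$ near $0$, since a ball
is not a finite union of proper analytic subsets.)
Then $\chi$ is an automorphism of $G$, and differentiation at $0$ gives
$\chi(g)=JgJ^{-1}$. With this observation, the next lemma also contains
\cite[Theorem 1.6]{Iw}.

\begin{lemma}\label{lem:equiv}
Let $F$ be $G$-equivariant.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[$(1)$] If $G$ and $J$ generate a non-abelian group, then a positive power of
$J$ is scalar. If $|G|>2$, then $J$ is diagonalizable.
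\item[$(2)$] Under the hypotheses of Theorem $\ref{thm:siegel}.(1)$, the germ $\Phi$
commutes with every element of $G$.
\end{enumerate}
\end{lemma}
{\it Proof}.
(1) Let $m$ be the order of $\chi$. Then $J^m$ commutes with $G$ and with $J$.
The matrices commuting with a non-scalar $2\times2$ matrix are polynomials in it, and
so commute with one another. This proves the first statement.
If $|G|>2$, some element of $G$ has distinct eigenvalues. Then $J^m$ is
diagonalizable, and so is $J$.

(2) We average, as in \cite[Lemma 2.10]{Iw}. The germ
$\Psi:=|G|^{-1}\sum_g g^{-1}\Phi g$ commutes with $G$ and has $\Psi'(0)=I$. Summing
$$
\chi(g)^{-1}\Phi\,\chi(g)F=\chi(g)^{-1}\Phi Fg=\chi(g)^{-1}J\Phi g=Jg^{-1}\Phi g
$$
over $G$ gives $\Psi F=J\Psi$. Hence $\Psi=\Phi$ by uniqueness. \qed

\section{Linear Models near Exceptional Components}\label{sec:model}

For a nontrivial finite group $G\subset\SU(2)$ let $Y\to\bC^2/G$ be the minimal
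resolution. We use three classical facts; see \cite[Chapter III]{BHPV} and
\cite{Durfee,Lamotke} for the first two and Mumford \cite{Mumford} for the third.
\begin{itemize}
\setlength{\itemsep}{-1pt}
\item[(K1)] A configuration $E$ of $(-2)$-curves of type $\rA$, $\rD$ or $\rE$ has a
neighborhood isomorphic to a neighborhood of the exceptional set in some $Y$.
The group $G$ is cyclic of order $n+1$ for type $\rA_n$, and non-abelian for types
$\rD$ and $\rE$.
\item[(K2)] $Y$ is obtained by repeatedly blowing up the singular points. Hence germs
of automorphisms of $(\bC^2/G,0)$ lift to $(Y,E)$, and the action on $\bC^2/G$ of the
normalizer $N\subset\GL_2(\bC)$ of $G$ lifts to a holomorphic action
$N\times Y\to Y$, with kernel $G$.
\item[(K3)] Let $E$ be a chain $E_1,\dots,E_n$ of type $\rA_n$, and let $V\subset Y$
be the preimage of $B/G$ for a ball $B$ about $0$. Then $H_1(V\setminus E,\bZ)$ is
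generated by the classes $m_i$ of small positively oriented loops around the $E_i$.
They satisfy $m_{i-1}-2m_i+m_{i+1}=0$ for $1\le i\le n$, where $m_0=m_{n+1}=0$.
\end{itemize}

Now let $f$ satisfy (A1) and (A2), and let $E$ be an invariant exceptional component.
By (K1), $f$ induces a germ of automorphism of $(\bC^2/G,0)$.
A punctured ball is simply connected and $G$ acts freely on it, so this germ and its
inverse lift to punctured balls. The lifts extend over $0$ by Hartogs' theorem.
We obtain a germ $F$ of biholomorphism of $(\bC^2,0)$, unique up to composition with
an element of $G$. It is $G$-equivariant, because $FgF^{-1}$ covers the identity.
The pullback of $\eta_X$ extends to a $2$-form without zeros near $0$, and $F$
multiplies it by $\delta$. Thus $J=F'(0)$ satisfies
$$
\det J=\delta .
$$

\begin{lemma}\label{lem:scalar}
If $E$ has type $\rD$, type $\rE$, or type $\rA$ with reflectional symmetry, then a
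positive power of $J$ is scalar.
\end{lemma}
{\it Proof}.
By Lemma \ref{lem:equiv}.(1) it suffices to see that $G$ and $J$ generate a
non-abelian group. For types $\rD$ and $\rE$, already $G$ is non-abelian.
In the remaining case $E$ has type $\rA_n$ with $n\ge2$, and $f(E_1)=E_n$.
Covering theory identifies $H_1(V\setminus E,\bZ)$ with $G$, and the action of $f$
with $\chi$. By (K3) we have $m_i=i\,m_1$, so $m_1$ is a generator and $f$ sends it to
$m_n=-m_1$. Since $|G|\ge3$, the automorphism $\chi$ is nontrivial; that is, $J$ does
not commute with $G$. \qed

\begin{proposition}\label{prop:crit}
Let $\alpha_1,\alpha_2$ be the eigenvalues of $J$.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[$(1)$] If a positive power of $J$ is scalar, then {\rm (R1)} holds.
\item[$(2)$] If $\alpha_1,\alpha_2$ are algebraic and multiplicatively independent,
then {\rm (R2)} holds when $|\alpha_1|=1$ and {\rm (Hy)} holds when $|\alpha_1|\ne1$.
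\end{enumerate}
\end{proposition}
{\it Proof}.
If $J^m=\beta I$, then $\beta^2=\delta^m$. So $\beta$ is algebraic, has modulus $1$,
and is not a root of unity. A resonance would give $\beta^{n_1+n_2-1}=1$, which is
impossible. In (2) we have $\alpha_1\neq\alpha_2$. In both cases, therefore, $J$ is
diagonalizable with algebraic, non-resonant eigenvalues.
By Theorem \ref{thm:siegel} and Lemma \ref{lem:equiv}.(2), $F$ has a linearization
$\Phi$ that descends to $(\bC^2/G,0)$. By (K2) it lifts to $(Y,E)$.
So we may identify neighborhoods of $E$ in $X$ and in $Y$ in such a way that $f$ acts
as the element $J\in N$.

Recall that $|\alpha_1\alpha_2|=1$. If $|\alpha_1|\ne1$, one eigenline of $J$ is
contracted and the other is expanded. Take small disks about $0$ in these lines.
The strict transforms of their images in $\bC^2/G$ are curves meeting $E$, whose
points tend to $E$ under forward and backward iteration, respectively. This is (Hy).

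Suppose that $|\alpha_1|=|\alpha_2|=1$. The closure $K$ of the group generated by $J$
is a compact subgroup of $N$, and each of its elements is a limit of powers $J^{n_j}$
with $n_j\to\infty$. In (1) the circle of unitary scalars has finite index in $K$, so
$\dim K=1$. In (2) we have $\dim K=2$ by Kronecker's theorem.
A small ball, for a Hermitian norm invariant under the compact group $KG$, gives a
connected $K$-invariant neighborhood $W$ of $E$ on which $f=J$.
Since $K$ is compact, $W$ lies in a component $U$ of the Fatou set, and $U$ is
invariant. The limits of sequences $f^{n_j}|_W$ are exactly the maps given by elements
of $K$. Each of them extends to an element of $\cG(U)$ by normality, and does so
uniquely by the identity theorem. Restriction to $W$ is thus a continuous isomorphism
$\cG(U)\to K/(K\cap G)$ of compact Lie groups, and $U$ has rank $\dim K$. \qed

\section{Method of Exterior Squares}\label{sec:ext}

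We quote the surjectivity of the period map, the Torelli theorem, and a standard
consequence of the adjunction and Riemann--Roch formulas; see
\cite[Chapter VIII]{BHPV} or \cite[Chapters 7 and 8]{Huy}.
The space $H^{1,1}(X,\bR)$ has signature $(1,19)$, and the {\sl positive cone} is the
component of $\{v\mid (v,v)>0\}$ in it that contains the K\"ahler classes.
A {\sl root} is a lattice vector of square $-2$.

\begin{theorem}\label{thm:torelli}
$(1)$ Let $H$ be an even unimodular lattice of signature $(3,19)$, and let
$\eta\in H\otimes\bC$ satisfy $(\eta,\eta)=0$ and $(\eta,\overline\eta)>0$.
Then there are a K3 surface $X$ and an isometry $H^2(X,\bZ)\cong H$ taking
$\bC\eta_X$ to $\bC\eta$, and hence $\Pic(X)$ to $H\cap\eta^\perp$.

$(2)$ An isometry of $H^2(X,\bZ)$ that preserves $\bC\eta_X$, the positive cone and the
set of classes of $(-2)$-curves is induced by a unique automorphism of $X$.

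$(3)$ If $\Pic(X)$ is negative definite, then all irreducible curves on $X$ are
$(-2)$-curves, and their classes form a simple system for the roots of $\Pic(X)$.
\end{theorem}

\begin{lemma}\label{lem:neg}
Let $\phi$ be an isometry of $H^2(X,\bZ)$ with $\phi(\eta_X)=\delta\eta_X$, where
$\delta$ is conjugate to a Salem number $\lambda$. Then $\Pic(X)$ is negative definite
and $\phi$ preserves the positive cone.
\end{lemma}
{\it Proof}.
The subspace $\Pic(X)^\perp$ is $\phi$-invariant, is defined over $\bQ$, and contains
$\eta_X$. So it contains real eigenvectors $v_\pm$ with eigenvalues $\lambda^{\pm1}$.
Two eigenvectors of an isometry are orthogonal unless their eigenvalues have product
$1$. As $|\delta|=1$, the $v_\pm$ are therefore isotropic vectors of $H^{1,1}(X,\bR)$.
Their common orthogonal complement in this Lorentzian space is negative definite and
contains $\Pic(X)$. Finally, one of $v_+$ and $-v_+$ spans a boundary ray of the
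positive cone. As $\phi$ preserves this ray, it preserves the cone. \qed

Consider a polynomial $x^4+c_1x^3+c_2x^2+c_3x+1\in\bZ[x]$ with no real root, and let
$M\in\SL_4(\bZ)$ be its companion matrix. Put
$$
\Lambda:=\textstyle\bigwedge^2\bZ^4,\qquad \mu:=\bigwedge^2M .
$$
For either identification $\bigwedge^4\bZ^4\cong\bZ$, the wedge product makes $\Lambda$
an even unimodular lattice of signature $(3,3)$, and $\mu$ is an isometry of it.
The eigenvalues of $\mu$ are the products $x_ix_j$, $i<j$, of the roots of the quartic.
Since $x_1x_2x_3x_4=1$, the characteristic polynomial of $\mu$ is $z^3R(z+z^{-1})$, where
$$
R(w)=w^3-c_2w^2+(c_1c_3-4)w-(c_1^2+c_3^2-4c_2)
$$
is the resolvent cubic, with roots $x_1x_2+x_3x_4$, $x_1x_3+x_2x_4$, $x_1x_4+x_2x_3$.
We take root lattices to be negative definite, and let $s$ be the isometry of
$\rE_8\oplus\rE_8$ that exchanges the summands.

\begin{proposition}\label{prop:constr}
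Let $\delta$ be a non-real eigenvalue of $\mu$ that is conjugate to a Salem number.
Then, for one of the two signs of the form on $\Lambda$, there is a K3 surface $X$ with
$$
H^2(X,\bZ)=\Lambda\oplus\rE_8\oplus\rE_8,\qquad \Pic(X)=P\oplus\rE_8\oplus\rE_8,
$$
where $P\subset\Lambda$ is primitive, $\mu$-invariant and negative definite.
It has an automorphism $f$ of twist number $\delta$ and an involution $\iota$ of twist
number $1$ such that
$$
f\iota=\iota f,\qquad f^*=\omega\mu\oplus s,\qquad \iota^*=1\oplus s,
$$
where $\omega$ lies in the Weyl group generated by the reflections in the roots of $P$.
\end{proposition}
{\it Proof}.
The roots of the quartic are distinct, for otherwise they would be
$x,x,\overline x,\overline x$ with $|x|=1$, and no Salem number could be an eigenvalue
of $\mu$. Write $\delta=x_1x_2$. As $\delta$ is not real, the four roots are
$x_1,x_2,\overline x_1,\overline x_2$. Let $v_1,v_2$ be eigenvectors of $M$ for
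$x_1,x_2$, and put $\eta:=v_1\wedge v_2$. Then $\mu\eta=\delta\eta$ and
$\eta\wedge\eta=0$, while $\eta\wedge\overline\eta$ is real and nonzero.
Choose the sign of the form so that $(\eta,\overline\eta)>0$.
Theorem \ref{thm:torelli}.(1) gives $X$, with $P=\Lambda\cap\eta^\perp$, and
Lemma \ref{lem:neg} applied to $\mu\oplus1$ shows that $P$ is negative definite.

Each root of $\Pic(X)$ lies in one of the three summands. Choose a simple system in
$P$, and the same simple system in both copies of $\rE_8$. The Weyl group of $\Pic(X)$
fixes $\eta$ and is transitive on simple systems. After changing the marking by one of
its elements, the chosen roots are thus the classes of the $(-2)$-curves.
Choose $\omega$ so that $\omega\mu$ preserves the simple system of $P$.
By Lemma \ref{lem:neg} and Theorem \ref{thm:torelli}.(2), both $\omega\mu\oplus s$ and
$\omega\mu\oplus1$ are induced by automorphisms, and hence so is $1\oplus s$.
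The relations $\iota^2=1$ and $f\iota=\iota f$ follow from uniqueness. \qed

We use two quartics. Note that if a monic irreducible $R_0\in\bZ[w]$ of degree
$e\ge2$ has one root above $2$ and all others in $(-2,2)$, then $z^eR_0(z+z^{-1})$ is
the minimal polynomial of a Salem number. (It is irreducible because a non-real root
$z$ is quadratic over the real field $\bQ(z+z^{-1})$.)

\begin{example}\label{ex:four}
The quartic $x^4+x^3-x^2-x+1=(x^2-1)^2+x(x^2-1)+x^2$ is positive on $\bR$ and has
$R(w)=(w+2)(w^2-w-3)$. So the diagonalizable map $\mu$ has characteristic polynomial
$(z+1)^2S(z)$, with the Salem factor
$$
S(z)=z^4-z^3-z^2-z+1 .
$$
Let $\delta$ be a non-real root of $S$. The rank $2$ lattice $\Ker(\mu+1)$ is
orthogonal to $\eta$, and it equals $P$ because $S$ is irreducible and $P\neq\Lambda$.
Since $S(-1)=3$, the endomorphism $S(\mu)$ of $\Lambda$ is $3$ times the orthogonal
projection to $P\otimes\bQ$. This projection maps $\Lambda$ onto the dual lattice
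$P^*$, as $\Lambda$ is unimodular and $P$ is primitive. Hence $3P^*\subset P$, and
$\det P$ divides $9$. An even binary lattice has determinant $0$ or $3$ modulo $4$.
So $\det P=3$, which means that $P\cong\rA_2$.

The exceptional set of $X$ therefore has type $\rA_2\oplus\rE_8^{\oplus2}$.
The Weyl group of $\rA_2$ does not contain $-1$, so $f^*|_P=-\omega|_P$ is not the
identity. Thus the $\rA_2$-component has reflectional symmetry.
\end{example}

\begin{example}\label{ex:six}
The quartic $x^4+x+1$ is positive on $\bR$, and $R(w)=w^3-4w-1$ is irreducible.
In terms of $u=w+2$, the equation $R(w)=0$ reads
\begin{equation}\label{eqn:u}
u^3-6u^2+8u=1 .
\end{equation}
The left-hand side equals $u(2-u)(4-u)$. At $u=\frac18,1,\frac32,\frac74,4$ it takes the
values $\frac{465}{512},3,\frac{15}8,\frac{63}{64},0$. So one root exceeds $4$, and the
other two are
\begin{equation}\label{eqn:roots}
u_1\in(1/8,\,1),\qquad u_2\in(3/2,\,7/4).
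\end{equation}
Hence the characteristic polynomial $z^6-z^4-z^3-z^2+1$ of $\mu$ is the minimal
polynomial of a Salem number. We may choose $\delta$ so that $\delta+\delta^{-1}+2$ is
either $u_1$ or $u_2$. In both cases irreducibility gives $P=0$ and $\omega=1$.
The exceptional set of $X$ consists of two components of type $\rE_8$, which are
exchanged by $f$ and by $\iota$.
\end{example}

\section{Fixed Point Formulas and a Periodic Cycle}\label{sec:fpf}

Let $g$ be a K3 surface automorphism with finitely many fixed points. The {\sl index}
of a fixed point $p$ is the local degree of $z\mapsto z-g(z)$ in a chart at $p$. It is
a positive integer, equal to $1$ exactly when $\det(I-dg_p)\ne0$. By the Lefschetz
formula the indices add up to
$$
L(g):=2+\Tr(g^*|H^2).
$$
Write the twist number of $g$ as $q^2$. If all indices are $1$, the Atiyah--Bott
formula \cite{AB} states that $\sum_p\det(I-dg_p)^{-1}=1+q^{-2}$.
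The {\sl multipliers} at $p$, that is, the eigenvalues of $dg_p$, have the form
$q\gamma_p^{\pm1}$, and the formula becomes
\begin{equation}\label{eqn:ab}
\sum_{p\in\Fix(g)}\frac1{(q+q^{-1})-(\gamma_p+\gamma_p^{-1})}=q+q^{-1}.
\end{equation}
We also need a theorem of Nikulin \cite{Nikulin}; see also \cite[\S5]{Morrison}.

\begin{theorem}\label{thm:nik}
An involution $\iota\neq1$ of twist number $1$ on a K3 surface $X$ has exactly eight
fixed points, and is $z\mapsto-z$ in a suitable chart at each of them. The minimal
resolution of $X/\iota$ is a K3 surface, whose $2$-form is induced by $\eta_X$.
\end{theorem}

In the rest of this section $X$, $f$ and $\iota$ are those of Example \ref{ex:six}.

\begin{lemma}\label{lem:cycle}
The map $f$ has exactly two fixed points, which are exchanged by $\iota$. The other
fixed points of $f^3$ form a single $3$-cycle of $f$, contained in $\Fix(\iota)$.
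All fixed points of $f$ and of $f^3$ have index $1$.
\end{lemma}
{\it Proof}.
Let $k$ be odd. Then $f^k$ preserves no irreducible curve, so $\Fix(f^k)$ is finite.
Moreover $L(f^k)=2+\Tr\mu^k$. Newton's identities for $z^6-z^4-z^3-z^2+1$ give
$0,2,3,6,5$ as the first five power sums of its roots. Hence
$$
L(f)=2,\qquad L(f^3)=5,\qquad L(f^5)=7 .
$$
The fixed points of $f^k$ outside $\Fix(\iota)$ fall into pairs $\{p,\iota(p)\}$ of
equal index. At a common fixed point of $f^k$ and $\iota$, use a chart in which
$\iota(z)=-z$. There $z-f^k(z)$ is an odd map. The index is then odd, by Borsuk's
theorem that an odd self-map of a sphere has odd degree
\cite[Proposition 2B.6]{Hatcher}. Therefore
$$
\#\bigl(\Fix(f^k)\cap\Fix(\iota)\bigr)\equiv L(f^k)\pmod 2 .
$$
Let $n_j$ be the number of $j$-cycles of $f$ on $\Fix(\iota)$. We find that $n_1$ is
even, while $n_1+3n_3$ and $n_1+5n_5$ are odd. So there are a $3$-cycle and a
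$5$-cycle. They use up all eight points, and hence $n_1=0$.

Thus $\iota$ acts freely on $\Fix(f)$. As $L(f)=2$, this set consists of two points of
index $1$. With the $3$-cycle they give five fixed points of $f^3$. As $L(f^3)=5$, there
are no others, and each has index $1$. \qed

\begin{proposition}\label{prop:mult}
At a point of the $3$-cycle, the multipliers of $f^3$ are algebraic and multiplicatively
independent. They lie on the unit circle if $\delta+\delta^{-1}+2=u_1$, and off it if
$\delta+\delta^{-1}+2=u_2$.
\end{proposition}
{\it Proof}.
Write $\delta=q^2$, $t:=q+q^{-1}$ and $u:=t^2\in\{u_1,u_2\}$.
The two fixed points of $f$ have the same multipliers $q\beta^{\pm1}$, since $\iota$
exchanges them. Let $q^3\gamma^{\pm1}$ be the multipliers of $f^3$ along the $3$-cycle,
and put
$$
a:=\beta+\beta^{-1},\qquad b:=\gamma+\gamma^{-1},\qquad
t_3:=t^3-3t,\qquad a_3:=a^3-3a .
$$
By Lemma \ref{lem:cycle}, formula \eqref{eqn:ab} for $f$ and for $f^3$ reads
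$$
\frac2{t-a}=t,\qquad \frac2{t_3-a_3}+\frac3{t_3-b}=t_3 .
$$
The first equation gives $a=t-2/t$. Hence
$$
t_3-a_3=(t-a)(t^2+ta+a^2-3)=\frac{2d}{tu},\qquad d:=3u^2-9u+4 .
$$
The second equation and \eqref{eqn:u} now give
$$
\frac3{t_3-b}=t(u-3)-\frac{tu}d=\frac{3t(u^3-6u^2+10u-4)}d=\frac{3t(2u-3)}d .
$$
Solving for $b$ and using \eqref{eqn:u} again, we get
$$
tb=u(u-3)-\frac d{2u-3}=\frac{2u^3-12u^2+18u-4}{2u-3}=\frac{2(u-1)}{2u-3}.
$$
Therefore
\begin{equation}\label{eqn:Q}
(\gamma+\gamma^{-1})^2=Q(u):=\frac4u\left(\frac{u-1}{2u-3}\right)^2,
\end{equation}
and in particular $\gamma$ is algebraic. By \eqref{eqn:roots}, the fraction in
parentheses lies in $(0,1/3)$ at $u_1$ and exceeds $3/2$ at $u_2$. Since $u_1>1/8$ and
$u_2<2$, we obtain
$$
0<Q(u_1)<32/9<4<9/2<Q(u_2).
$$
So $|\gamma|=1$ if $u=u_1$, and $|\gamma|\ne1$ if $u=u_2$.

Suppose that $(q^3\gamma)^i(q^3\gamma^{-1})^j=q^{3(i+j)}\gamma^{i-j}=1$ with
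$i,j\in\bZ$. Apply an automorphism $\sigma$ of $\overline\bQ$ with $\sigma(u)=u_2$.
We have $|\sigma(q)|=1$ because $0<u_2<4$, and $|\sigma(\gamma)|\ne1$ by \eqref{eqn:Q}.
Hence $i=j$. Then $\delta^{3i}=1$, so $i=j=0$. \qed

\section{Rotation Domains}\label{sec:rd}

{\it Proof of Result $\ref{res:ex}$}.
(i) Take $X$, $f$ and $\iota$ from Example \ref{ex:four}, let $E$ be the
$\rA_2$-component, and put $h:=f^2\iota$. Its twist number is $\delta^2$, so (A1) and
(A2) hold. It acts trivially on $P$, so $(h,E)$ has trivial symmetry.
Let $J_f$ and $J_h$ be the matrices attached to $f$ and $h$ at $E$ in \S\ref{sec:model}.
By Lemma \ref{lem:scalar} some $J_f^m$ with $m\ge1$ is scalar. Since $h^2=f^4$, the matrix
$J_h^{2m}$ is the product of the scalar $J_f^{4m}$ and an element of $G$. So a power of
$J_h$ is scalar, and $(h,E)$ is in case (R1) by Proposition \ref{prop:crit}.(1).
Finally, $h$ exchanges the two $\rE_8$-components of $X$, which the square of an
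automorphism cannot do. Thus $(h,E)$ is genuinely of case (R1).

(ii) Take $X$, $f$ and $\iota$ from Example \ref{ex:six}, and let $X'$ be the minimal
resolution of $X/\iota$. It is a K3 surface by Theorem \ref{thm:nik}. The map $f^3$
induces an automorphism $h$ of $X'$ with twist number $\delta^3$. So (A1) holds, and
(A2) follows from Lemma \ref{lem:neg}. The two $\rE_8$-components of $X$ are disjoint
and are exchanged by $\iota$, so no curve on $X$ meets $\Fix(\iota)$. Hence the
exceptional set of $X'$ has type $\rA_1^{\oplus8}\oplus\rE_8$.

Let $p$ be a point of the $3$-cycle in Lemma \ref{lem:cycle}, and let $E\subset X'$ be
the curve over it. This is an $h$-invariant component of type $\rA_1$, so its symmetry
is trivial. In \S\ref{sec:model} we may take $G=\{\pm I\}$, and for $F$ the germ of
$f^3$ at $p$. By Propositions \ref{prop:mult} and \ref{prop:crit}.(2), the pair $(h,E)$
is in case (R2) for the choice $u_1$ and in case (Hy) for the choice $u_2$. \qed

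\noindent{\it Proof of Theorem $\ref{thm:main}$}.
Assertion (1) follows from Lemma \ref{lem:scalar} and Proposition \ref{prop:crit}.(1).
Assertion (2) follows from Result \ref{res:ex}. \qed

\begin{remark}
The $\rE_8$-component of $X'$ is $h$-invariant, so it lies in a rotation domain of rank
$1$. For the choice $u_1$, rotation domains of ranks $1$ and $2$ therefore coexist on
$X'$, each containing an exceptional component. This phenomenon was first observed in
\cite[Result 1.4]{Iw}.
\end{remark}

\end{document}
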